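\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\les}{\lesssim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[KdV in $H^{-3/4}$ by the Gardner transform]{Global well-posedness of the Korteweg-de Vries equation in $H^{-3/4}(\R)$ by the Gardner transform}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Guo and Kishimoto that the KdV equation is globally well-posed in $H^{-3/4}(\R)$ and the modified KdV equation, of either sign, in $H^{1/4}(\R)$, with Lipschitz dependence on the data. One change of variables, the Gardner transform, supplies both halves of the argument. It reduces the local theory to a contraction in an ordinary Bourgain space, where the quadratic term is estimated at the level of $L^2$. Applied a second time, with a different parameter, it turns the conservation of $\int w^2$ into a uniform bound for all three equations. We also show that the KdV solution lies in Guo's space $\bar F^{-3/4}$.
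\end{abstract}

\maketitle

\section{Introduction}

We study the Korteweg-de Vries (KdV) equation
\begin{equation}\label{eq:kdv}
u_t+u_{xxx}-3(u^2)_x=0,\qquad u(x,0)=\phi(x),\quad x\in\R,
\end{equation}
at the lowest Sobolev regularity where its flow is uniformly continuous on bounded sets. After Bourgain's $L^2$ theory \cite{Bour}, Kenig, Ponce and Vega \cite{KPV96} solved \eqref{eq:kdv} locally in $H^s$ for $s>-3/4$, and Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT} made these solutions global by the I-method. The bilinear estimate of \cite{KPV96} is false at $s=-3/4$ \cite{NTT}. Christ, Colliander and Tao \cite{CCT} nevertheless obtained a local Lipschitz flow there, from a generalized Miura transform, and showed that uniform continuity is lost for $-1\le s<-3/4$. For the modified KdV (mKdV) equation
\begin{equation}\label{eq:mkdv}
u_t+u_{xxx}\pm 2(u^3)_x=0,\qquad u(x,0)=\phi(x),
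\end{equation}
the corresponding index is $1/4$. It was reached locally in \cite{KPV93}, and \cite{CKSTT} gives global solutions for $s>1/4$.

The two endpoint global problems were settled by Guo \cite{Guo} and Kishimoto \cite{Kish}. Each proved a bilinear estimate in a modified Bourgain space and then applied the I-method. Later Killip, Vi\c{s}an and Zhang \cite{KVZ} and Koch and Tataru \cite{KT} found conserved quantities, built from the perturbation determinant or the transmission coefficient, which can replace the I-method. The method of commuting flows \cite{KV,HKV} reaches lower regularity, but gives continuous rather than Lipschitz dependence.

Our purpose is a simpler proof of the two theorems of \cite{Guo}. The function spaces are defined in Section \ref{sec:not}.

\begin{theorem}\label{thm:lwp}
For every $R>0$ there is $T=T(R)>0$ such that the following holds for real or complex data with $\norm{\phi}_{H^{-3/4}}\le R$.

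(a) Existence. There is a function
\[
u=S_T\phi\in \bar F^{-3/4}(T)\cap C([-T,T]:H^{-3/4})
\]
which is locally square integrable and solves \eqref{eq:kdv} in the sense of distributions.

(b) Uniqueness. If $\phi\in H^\infty$, then $u$ is the only solution in $C([-T,T]:H^\infty)$. The map $S_T$ is the only continuous extension of this classical solution map.

(c) Lipschitz continuity. $S_T$ is Lipschitz from the ball $\norm{\phi}_{H^{-3/4}}\le R$ to $C([-T,T]:H^{-3/4})$.

(d) Persistence of regularity. If $\phi\in H^s$ with $s>-3/4$, then $u\in C([-T,T]:H^s)$.
\end{theorem}

\begin{theorem}\label{thm:gwp}
For real data, Theorem \ref{thm:lwp} holds with every $T>0$, and
\[
\sup_{t\in\R}\norm{u(t)}_{H^{-3/4}}\le C(R)\norm{\phi}_{H^{-3/4}}.
\]
The same assertions, with $-3/4$ replaced by $1/4$ throughout, hold for \eqref{eq:mkdv} with real data and either sign.
\end{theorem}

We now describe the proof. For $\kappa\ge0$, the Gardner transform \cite{MGK}
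\[
M_\kappa w=w_x+2\kappa w+w^2
\]
sends solutions of the Gardner equation
\begin{equation}\label{eq:gardner}
w_t+w_{xxx}=(6\kappa w^2+2w^3)_x
\end{equation}
to solutions of KdV. When $\kappa=0$, the substitutions $w=u$ and $w=iu$ turn \eqref{eq:gardner} into the two mKdV equations. When $\kappa$ is large, $M_\kappa$ has a Lipschitz inverse from a given ball of $H^{-3/4}$ into $H^{1/4}$. So everything reduces to \eqref{eq:gardner} in $H^{1/4}$. There the quadratic term is far from its critical regularity, and its $L^2$ estimate suffices. That estimate is one application of the Cauchy-Schwarz inequality, and the cubic term needs only H\"older's inequality and two linear estimates.

For the global bound we take a solution $w$ of \eqref{eq:gardner} and put $v=M_\lambda^{-1}M_\kappa w$ with $\lambda$ large. Then $\int v^2$ is conserved. Up to an $L^2$ error of size $\lambda^{-1/2}$, the function $v$ is the part of $w$ at frequencies above $\lambda$. Integration in $\lambda$ bounds $w$ in $H^{1/4}$.

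The shortest earlier route known to us joins an endpoint local theory for KdV to the local theory of \cite{KPV93} for mKdV and the bounds of \cite{KVZ,KT}. The local theory for KdV rests either on an endpoint bilinear estimate in a refined space (\cite{Guo,Kish}; see also \cite[Theorem 6.6]{Koch}), or on the coupled system of \cite{CCT}, which is solved with five space-time norms and their Littlewood-Paley square sums (see the account in \cite{CK}). The proof below uses one scalar equation and the standard $X^{s,b}$ norm. It needs no bilinear estimate at negative regularity, no fractional Leibniz rule in mixed norms, no modified energies and no determinants. The only results it quotes are the linear estimates in Lemmas \ref{lem:free} and \ref{lem:linear}. A dyadic decomposition appears just once, to verify membership in $\bar F^{-3/4}$, which is defined dyadically. The rest of the proof does not use this step.

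\begin{remark}
Most ingredients are known. The idea of passing to an mKdV-type problem through an invertible Miura map is from \cite{CCT}, the work closest to our local argument. The map used there is $(v,w)\mapsto v_x+v^2+w$, and its resemblance to Gardner's is noted there. Lemma \ref{lem:bil} is a calculation from \cite{KPV96}. The cubic estimate uses the H\"older splitting of \cite{KPV93}; see \cite{Tao} for an $X^{s,b}$ version. Alejo \cite{Alejo} solved the Gardner equation locally for $s>1/4$. The use of $\int w^2$ as a generator of conservation laws goes back to \cite{MGK}. Inverse Miura and Gardner maps are used at low regularity in \cite{AMV,BK}, and systematically by Klaus, Koch and Liu \cite{KKL}, who identify this integral with the renormalized logarithm of the transmission coefficient. Integration in the spectral parameter is taken from \cite{KVZ,KT}, and focusing mKdV is treated through a complex Miura map in \cite{CKSTT}. Our contribution is the reduction of both theorems to the single equation \eqref{eq:gardner}, together with the proofs of Propositions \ref{prop:Fbar} and \ref{prop:apriori}. Unlike the contraction arguments of \cite{Guo,Kish}, our local theory relies on an algebraic identity special to KdV.
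\end{remark}

Section \ref{sec:not} fixes the notation and Section \ref{sec:est} contains the multilinear estimates. Both theorems are proved in Section \ref{sec:proof}.

\section{Notation and Definitions}\label{sec:not}

Functions are complex-valued unless we say otherwise. We write $A\les B$ for $A\le CB$, and $A\sim B$ if $A\les B\les A$. We set $\jb{x}=(1+x^2)^{1/2}$ and $\norm{\cdot}_2=\norm{\cdot}_{L^2}$. The unitary Fourier transform, in $x$ or in $(x,t)$, is denoted by $\wh{u}$, and $W(t)=e^{-t\partial_x^3}$. A \emph{classical} solution on an interval $I$ is one in $C(I:H^\infty)$; by the equation it is then in $C^1(I:H^\infty)$.

The Bourgain norms are
\[
\norm{u}_{X^{s,b}}=\norm{\jb{\xi}^s\jb{\tau-\xi^3}^b\,\wh u(\xi,\tau)}_{L^2(\R^2)},
\]
and we abbreviate
\[
X^s=X^{s,2/3},\qquad Y^s=X^{s,-1/4}.
\]
For a compact interval $I$, let $X^s(I)$ be the Banach space of restrictions to $\R\times I$, with the quotient norm. It embeds in $C(I:H^s)$. Multiplication by a $C_c^\infty$ function of $t$ is bounded on $X^s$. By a partition of unity, bounds on finitely many overlapping intervals therefore give a bound on their union.

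We recall the space of \cite{Guo}. Fix an even $\eta_0\in C_c^\infty(\R)$ with values in $[0,1]$, equal to $1$ on $[-5/4,5/4]$ and supported in $[-8/5,8/5]$. For $k\ge1$ let $\eta_k(\xi)=\eta_0(2^{-k}\xi)-\eta_0(2^{1-k}\xi)$, and let $P_0$ be the multiplier $\eta_0(\xi)$. Then
\[
\norm{u}_{\bar F^s}^2=\norm{P_0u}_{L^2_xL^\infty_t}^2+\sum_{k\ge1}2^{2sk}\Big(\sum_{j\ge0}2^{j/2}\norm{\eta_k(\xi)\eta_j(\tau-\xi^3)\wh u}_2\Big)^2,
\]
and $\bar F^s(T)$ consists of the restrictions to $|t|\le T$. Since $P_0$ has an integrable kernel, it is bounded on $L^2_xL^\infty_t$. In particular, the norm put on $\bar F^s(T)$ in \cite{Guo} is dominated by the $\bar F^s$ norm of any extension.

We often use the embeddings $L^1\subset H^{-3/4}$ and $H^{1/4}\subset L^4$, and the fact that $H^s$ is an algebra for $s>1/2$. The last two show that
\begin{equation}\label{eq:Mlip}
M_\kappa:H^{s+1}\to H^s\ \text{ is Lipschitz on bounded sets for } s\ge-3/4.
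\end{equation}
For $\kappa\ge1$ let $G_\kappa=(\partial_x+2\kappa)^{-1}$. This operator maps $H^s$ to $H^{s+1}$, and it is convolution with the real kernel $e^{-2\kappa x}1_{x>0}$. Hence
\begin{equation}\label{eq:G}
\norm{G_\kappa f}_2\le\norm{f}_{H^{-1}},\qquad
\norm{G_\kappa f}_2\le\frac{1}{2\sqrt\kappa}\norm{f}_{L^1}.
\end{equation}

Finally we record Gardner's identity. Let $u=M_\kappa w$, $\Lambda=\partial_x+2\kappa+2w$ and $\rho=2\kappa w+w^2$. Differentiation gives
\[
u_t=\Lambda w_t,\qquad u_{xxx}=\Lambda w_{xxx}+6w_xw_{xx},\qquad 3(u^2)_x=6\Lambda(\rho w_x)+6w_xw_{xx},
\]
and so
\begin{equation}\label{eq:id}
u_t+u_{xxx}-3(u^2)_x=(\partial_x+2\kappa+2w)\big[w_t+w_{xxx}-(6\kappa w^2+2w^3)_x\big].
\end{equation}
If $w\in C^1(I:L^2)$ and $w(t)\in H^\infty$ for each $t$, this holds in $H^{-1}$ at every time.

\section{Multilinear Estimates}\label{sec:est}

We start from the local smoothing and maximal function estimates for the Airy group; see \cite{KPV91} or \cite[Section 3]{KPV93}.

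\begin{lemma}[Free solutions]\label{lem:free}
We have
\[
\norm{\partial_xW(t)f}_{L^\infty_xL^2_t}\les\norm{f}_2,\qquad
\norm{W(t)f}_{L^4_xL^\infty_t}\les\norm{f}_{\dot H^{1/4}}.
\]
\end{lemma}

Any $u\in X^s$ can be written as $u=\int e^{it\theta}W(t)f_\theta\,d\theta$, where $\wh{f_\theta}(\xi)=(2\pi)^{-1/2}\wh u(\xi,\theta+\xi^3)$. By the Cauchy-Schwarz inequality, $\int\norm{f_\theta}_{H^s}\,d\theta\les\norm{u}_{X^s}$. Minkowski's inequality then gives
\begin{equation}\label{eq:emb}
\norm{\partial_xu}_{L^\infty_xL^2_t}+\norm{u}_{L^\infty_tL^2_x}\les\norm{u}_{X^0},\qquad
\norm{u}_{L^4_xL^\infty_t}\les\norm{u}_{X^{1/4}}.
\end{equation}
The Hilbert transform preserves $X^0$, so $\partial_x$ may be replaced by $|\partial_x|$ here.

In a convolution we write $\xi=\xi_1+\xi_2$ and $\tau=\tau_1+\tau_2$, and we set
\[
\sigma=\tau-\xi^3,\qquad \sigma_j=\tau_j-\xi_j^3,\qquad \mu=\tau-\tfrac14\xi^3=\sigma+\tfrac34\xi^3.
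\]

\begin{lemma}[Bilinear $L^2$ estimate]\label{lem:bil}
For $u,v\in X^0$,
\[
\norm{|\xi|^{1/4}\jb{\mu}^{1/4}\,\wh{uv}}_2\les\norm{u}_{X^0}\norm{v}_{X^0}.
\]
\end{lemma}

\begin{proof}
Let $f=\jb{\sigma}^{2/3}\wh u$ and $g=\jb{\sigma}^{2/3}\wh v$. By the Cauchy-Schwarz inequality,
\[
|\wh{uv}|^2\les Q\cdot(|f|^2*|g|^2),\qquad
Q(\xi,\tau)=\iint\jb{\sigma_1}^{-4/3}\jb{\sigma_2}^{-4/3}\,d\tau_1d\xi_1.
\]
It suffices to show $Q\les|\xi|^{-1/2}\jb{\mu}^{-1/2}$. With $\xi_1=\xi/2+y$ we have $\sigma_1+\sigma_2=\mu-3\xi y^2$. Integrating in $\tau_1$ and substituting $z=3\xi y^2$, we get
\[
Q\les\int\frac{dy}{\jb{\mu-3\xi y^2}^{4/3}}
\les|\xi|^{-1/2}\int\frac{dz}{|z|^{1/2}\jb{\mu-z}^{4/3}}
\les|\xi|^{-1/2}\jb{\mu}^{-1/2}.
\]
For the last step, split the integral at $|z|=\jb{\mu}/2$.
\end{proof}

The next proposition is all that the contraction argument needs.

\begin{proposition}[Nonlinear estimates]\label{prop:nonlin}
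For $s\ge0$,
\begin{align}
\norm{\partial_x(u_1u_2)}_{Y^s}&\les\norm{u_1}_{X^s}\norm{u_2}_{X^0}+\norm{u_1}_{X^0}\norm{u_2}_{X^s},\label{eq:quad}\\
\norm{\partial_x(u_1u_2u_3)}_{Y^s}&\les\sum_{j=1}^3\norm{u_j}_{X^s}\prod_{i\ne j}\norm{u_i}_{X^{1/4}}.\label{eq:cubic}
\end{align}
\end{proposition}

\begin{proof}
We may assume $\wh{u_j}\ge0$. Since $\frac34\xi^3=\mu-\sigma$, we have $|\xi|^3\les\jb{\mu}\jb{\sigma}$, that is,
\[
|\xi|\jb{\sigma}^{-1/4}\les|\xi|^{1/4}\jb{\mu}^{1/4}.
\]
Together with $\jb{\xi}^s\les\jb{\xi_1}^s+\jb{\xi_2}^s$ and Lemma \ref{lem:bil}, this gives \eqref{eq:quad}.

For \eqref{eq:cubic}, drop the factor $\jb{\sigma}^{-1/4}$ and use $|\xi|\jb{\xi}^s\les\sum_j|\xi_j|\jb{\xi_j}^s$, where now $\xi=\xi_1+\xi_2+\xi_3$. By Plancherel's theorem and H\"older's inequality, the term $j=1$ is at most a constant times
\[
\norm{|\partial_x|\jb{\partial_x}^su_1}_{L^\infty_xL^2_t}\,\norm{u_2}_{L^4_xL^\infty_t}\,\norm{u_3}_{L^4_xL^\infty_t}.
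\]
Now apply \eqref{eq:emb}. The other two terms are symmetric.
\end{proof}

We also need to know that the Gardner transform takes values in $\bar F^{-3/4}$. The norm $L^2_xL^\infty_t$ in the definition of that space is exactly the one that \eqref{eq:emb} provides for $w^2$.

\begin{proposition}[$\bar F^s$ estimates]\label{prop:Fbar}
For every $s$ we have $\norm{w}_{\bar F^s}\les\norm{w}_{X^s}$. Moreover,
\[
\norm{w^2}_{\bar F^{-3/4}}\les\norm{w}_{X^{1/4}}^2.
\]
In particular $M_\kappa$ maps $X^{1/4}$ into $\bar F^{-3/4}$.
\end{proposition}

\begin{proof}
In the first estimate, the terms $k\ge1$ are bounded by the Cauchy-Schwarz inequality in $j$. For $|\xi|\le2$ we have $\jb{\sigma}\sim\jb{\tau}$, so
\[
\norm{P_0w}_{L^2_xL^\infty_t}\les\norm{P_0w}_{L^2_xH^{2/3}_t}\les\norm{w}_{X^s}.
\]

For the second estimate let $\norm{w}_{X^{1/4}}=1$. By \eqref{eq:emb},
\[
\norm{P_0(w^2)}_{L^2_xL^\infty_t}\les\norm{w}^2_{L^4_xL^\infty_t}\les1.
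\]
For $N,L\in\{1,2,4,\dots\}$ let $D=D_{N,L}=\{N\le|\xi|<2N,\ L\le\jb{\sigma}<2L\}$. Since $\ell^1\subset\ell^2$, it remains to prove
\begin{equation}\label{eq:sum}
\sum_{N,L}N^{-3/4}L^{1/2}\norm{\wh{w^2}}_{L^2(D)}\les1.
\end{equation}
Here we may assume $\wh w\ge0$.

If $L\le N^3/4$, then $|\mu|\ge N^3/4$ on $D$. By Lemma \ref{lem:bil} the summand is $O(N^{-7/4}L^{1/2})$. Summing in $L$ gives $O(N^{-1/4})$, which is summable in $N$.

Now let $L>N^3/4$. Put $K=\frac1{100}(L/N)^{1/2}$, so that $N<200K$. Define $h=h_K$ by $\wh h=1_{|\xi|\ge K}\wh w$, and split
\[
w^2=(w-h)(w+h)+h^2.
\]

Consider the first product at a point of $D$. In the convolution $|\xi_1|<K$ and $|\xi_2|<K+2N<401K$, so $|3\xi\xi_1\xi_2|\le 2406NK^2<L/3$. The identity $\sigma=\sigma_1+\sigma_2-3\xi\xi_1\xi_2$ then forces $\max(\jb{\sigma_1},\jb{\sigma_2})\ge L/3$. Thus on $D$ the Fourier transform of this product is at most $4\wh{wg}$, where $\wh g=1_{\jb{\sigma}\ge L/3}\wh w$. By Bernstein's inequality and \eqref{eq:emb},
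\[
\norm{\wh{wg}}_{L^2(D)}\les N^{1/2}\norm{wg}_{L^2_tL^1_x}\le N^{1/2}\norm{w}_{L^\infty_tL^2_x}\norm{g}_2\les N^{1/2}L^{-2/3}.
\]
The contribution to the summand in \eqref{eq:sum} is $O(N^{-1/4}L^{-1/6})$, which is summable.

For the second product put $c_K=K^{1/2}\norm{h_K}_{X^0}^2$. The values of $K$ lie in the geometric progression $\{2^{n/2}/100:n\in\Z\}$, so
\[
\sum_Kc_K\les\norm{|\partial_x|^{1/4}w}_{X^0}^2\le1.
\]
If $L\ge16N^3$, then $\jb{\mu}\ge L/2$ on $D$, and Lemma \ref{lem:bil} bounds the contribution of $h^2$ by a constant times
\[
N^{-1}L^{1/4}\norm{h}_{X^0}^2\sim N^{-3/4}c_K.
\]
We sum first in $L$, which for fixed $N$ is determined by $K$, and then in $N$. If $N^3/4<L<16N^3$, then $K\sim N$, and Lemma \ref{lem:bil} gives the bound $N^{-1}L^{1/2}\norm{h}_{X^0}^2\sim c_K$. Each $K$ arises from boundedly many such pairs $(N,L)$. This proves \eqref{eq:sum}.
\end{proof}

\section{Proof of Theorems \ref{thm:lwp} and \ref{thm:gwp}}\label{sec:proof}

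Let $\psi=\eta_0$. We use the standard linear estimates in Bourgain spaces. The second is \cite[Lemma 2.1]{GTV} with $b=2/3$ and $b'=-1/4$, for which the exponent $1-b+b'$ equals $1/12$.

\begin{lemma}[Linear estimates]\label{lem:linear}
For $s\in\R$ and $0<\delta\le1$,
\[
\norm{\psi(t)W(t)f}_{X^s}\les\norm{f}_{H^s},\qquad
\Big\|\psi(t/\delta)\int_0^tW(t-t')F(t')\,dt'\Big\|_{X^s}\les\delta^{1/12}\norm{F}_{Y^s}.
\]
\end{lemma}

Fix $\alpha,\beta\in\R$ and consider
\begin{equation}\label{eq:gen}
w_t+w_{xxx}=\mathcal N(w),\qquad \mathcal N(w)=(\alpha w^2+\beta w^3)_x.
\end{equation}
This includes \eqref{eq:gardner} and also KdV itself. The map $\mathcal N$ is continuous from $H^{1/4}$ to $H^{-2}$, so for $w\in C(I:H^{1/4})$ the equation is equivalent to Duhamel's formula. Every classical solution on a compact interval $I$ lies in $X^{1/4}(I)$. Indeed it extends to a compactly supported Lipschitz function of $t$ with values in $H^4$, and such a function is in $X^{1/4,1}$.

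\begin{proposition}[Local theory in $H^{1/4}$]\label{prop:local}
(a) For each $r>0$ there is $\delta=\delta(r,\alpha,\beta)>0$ such that \eqref{eq:gen} has a solution $w\in X^{1/4}([-\delta,\delta])$ with $w(0)=w_0$ whenever $\norm{w_0}_{H^{1/4}}\le r$. The map $w_0\mapsto w$ is Lipschitz on this ball.

(b) Two solutions in $X^{1/4}(I)$ which agree at one time agree on $I$.

(c) If $w\in X^{1/4}(I)$ is a solution, $0\in I$ and $w(0)\in H^s$ with $s>1/4$, then $w\in C(I:H^s)$.
\end{proposition}

\begin{proof}
Let
\[
\Gamma w=\psi(t)W(t)w_0+\psi(t/\delta)\int_0^tW(t-t')\mathcal N(w)(t')\,dt'.
\]
If $w$ and $\wt w$ have $X^{1/4}$ norm at most $A$, then Proposition \ref{prop:nonlin} and Lemma \ref{lem:linear} give, for $s\ge1/4$,
\begin{align}
\norm{\Gamma w}_{X^s}&\le C_s\norm{w_0}_{H^s}+C_s\delta^{1/12}(A+A^2)\norm{w}_{X^s},\label{eq:tame}\\
\norm{\Gamma w-\Gamma\wt w}_{X^{1/4}}&\le C\delta^{1/12}(A+A^2)\norm{w-\wt w}_{X^{1/4}}.\label{eq:diff}
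\end{align}
Take $A=2C_{1/4}r$ and $\delta$ small. Then $\Gamma$ is a contraction of the ball of radius $A$ in $X^{1/4}$, uniformly in $w_0$, and it depends on $w_0$ in a Lipschitz way. This proves (a).

For (b), suppose $w(0)=\wt w(0)$ and fix extensions of $w,\wt w$ of norm at most $A$. Let $J=I\cap[-\delta,\delta]$. The difference $\mathcal N(w)-\mathcal N(\wt w)$ is the derivative of $w-\wt w$ times a polynomial in $w,\wt w$. On $J$ we may replace the factor $w-\wt w$ by any extension of its restriction to $J$. The proof of \eqref{eq:diff} then gives
\[
\norm{w-\wt w}_{X^{1/4}(J)}\le C\delta^{1/12}(A+A^2)\norm{w-\wt w}_{X^{1/4}(J)}.
\]
So $w=\wt w$ on $J$ if $\delta$ is small in terms of $A$. Finitely many such steps cover $I$.

For (c), let $r=\sup_I\norm{w(t)}_{H^{1/4}}$. If $\delta$ is small in terms of $r$ and $s$, then by \eqref{eq:tame} the iterates $\Gamma^n0$ are bounded in $X^s$. Their limit is therefore in $X^s$, and by (b) it equals $w$ on $I\cap[-\delta,\delta]$. The step $\delta$ does not depend on the $H^s$ norm, so again finitely many steps cover $I$.
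\end{proof}

Next we invert the Gardner transform. For $\kappa\ge1$ let
\[
B_\kappa=\{q\in H^{-1}:\norm{G_\kappa q}_2\le\sqrt\kappa/4\}.
\]

\begin{lemma}[Inverse transform]\label{lem:inv}
For $q\in B_\kappa$ there is exactly one $w=M_\kappa^{-1}q$ with $\norm{w}_2\le\sqrt\kappa/2$ and $M_\kappa w=q$. It is real if $q$ is real, and $\norm{w}_2\le2\norm{G_\kappa q}_2$. Moreover:

(a) $M_\kappa^{-1}$ is Lipschitz from $B_\kappa\cap H^{-3/4}$, with the $H^{-3/4}$ norm, to $H^{1/4}$.

(b) If $q\in H^s$ with $s\ge-3/4$, then $w\in H^{s+1}$.

(c) If $q(t)$ is a classical solution of KdV with values in $B_\kappa$, then $\int (M_\kappa^{-1}q(t))^2\,dx$ does not depend on $t$.
\end{lemma}

\begin{proof}
The equation $M_\kappa w=q$ is equivalent to
\begin{equation}\label{eq:ric}
w=G_\kappa q-G_\kappa(w^2).
\end{equation}
By \eqref{eq:G}, the right side maps the ball $\norm{w}_2\le\sqrt\kappa/2$ into itself, with Lipschitz constant $1/2$. So there is a unique fixed point, real if $q$ is real, and
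\begin{equation}\label{eq:L2lip}
\norm{w-\wt w}_2\le2\norm{G_\kappa(q-\wt q)}_2
\end{equation}
for $\wt w=M_\kappa^{-1}\wt q$. The choice $\wt q=0$ gives the bound on $\norm{w}_2$. By \eqref{eq:ric} and $L^1\subset H^{-3/4}$,
\[
\norm{w-\wt w}_{H^{1/4}}\les\norm{q-\wt q}_{H^{-3/4}}+\sqrt\kappa\,\norm{w-\wt w}_2,
\]
and (a) follows from \eqref{eq:L2lip}.

In (b) we now know $w\in H^{1/4}\subset L^4$. Thus $w^2\in L^2$, and \eqref{eq:ric} gives $w\in H^{\min(s+1,1)}$. If $s>0$, the algebra property and \eqref{eq:ric} gain one derivative at a time until $H^{s+1}$ is reached.

For (c), put $w(t)=M_\kappa^{-1}q(t)$. It is continuous in $L^2$ by \eqref{eq:L2lip}, and $w(t)\in H^\infty$ by (b). The map $w\mapsto w+G_\kappa(w^2)$ is smooth on $L^2$, and its derivative at $w(t)$ is invertible, because
\begin{equation}\label{eq:half}
\norm{2G_\kappa(wE)}_2\le\tfrac12\norm{E}_2\qquad\text{for all }E\in L^2.
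\end{equation}
By the inverse function theorem, $w$ is $C^1$ in $t$ with values in $L^2$. Now let
\[
E=w_t+w_{xxx}-(6\kappa w^2+2w^3)_x\in L^2.
\]
By \eqref{eq:id}, $E=-2G_\kappa(wE)$, so $E=0$ by \eqref{eq:half}. Hence
\begin{equation}\label{eq:cons}
\frac{d}{dt}\int w^2\,dx=2\int w\,\big(-w_{xx}+6\kappa w^2+2w^3\big)_x\,dx=0.
\end{equation}
This computation does not require $w$ to be real.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lwp}]
Let $\kappa=1+16R^2$. By \eqref{eq:G}, the ball $\norm{\phi}_{H^{-3/4}}\le R$ is contained in $B_\kappa$. By Lemma \ref{lem:inv}(a), $w_0=M_\kappa^{-1}\phi$ satisfies
\begin{equation}\label{eq:w0}
\norm{w_0}_{H^{1/4}}\le C(R)\norm{\phi}_{H^{-3/4}}.
\end{equation}
Proposition \ref{prop:local}(a) gives $T=T(R)$ and a solution $w\in X^{1/4}([-T,T])$ of \eqref{eq:gardner} which is a Lipschitz function of $w_0$. The rest of the proof uses nothing else about $T$. Define
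\[
u=S_T\phi=M_\kappa w.
\]

Each of the maps $\phi\mapsto w_0\mapsto w\mapsto u$ is Lipschitz, the last by \eqref{eq:Mlip}. This proves (c). If $\phi\in H^s$, then $w_0\in H^{s+1}$ by Lemma \ref{lem:inv}(b). So $w\in C([-T,T]:H^{s+1})$ by Proposition \ref{prop:local}(c), and (d) follows from \eqref{eq:Mlip}.

If $\phi\in H^\infty$, then $w$ is classical, and by \eqref{eq:id} $u$ is a classical solution of \eqref{eq:kdv}. It is the only one, by Proposition \ref{prop:local}(b) with $(\alpha,\beta)=(3,0)$. Such data are dense in the ball, so (b) follows. In particular $u$ does not depend on the choice of $\kappa$.

Proposition \ref{prop:Fbar}, applied to an extension of $w$, gives $u\in\bar F^{-3/4}(T)$. By \eqref{eq:emb}, $M_\kappa$ is continuous from $X^{1/4}$ to $L^2_{\rm loc}(\R^2)$. Thus $u$ is a limit of classical solutions in $L^2_{\rm loc}(\R\times[-T,T])$, and it solves \eqref{eq:kdv} in the sense of distributions. This proves (a).
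\end{proof}

We turn to the global theory. The following bound covers KdV and both mKdV equations.

\begin{proposition}[A priori bound]\label{prop:apriori}
Let $\kappa\ge0$, and let $w$ be a classical solution of \eqref{eq:gardner} on an interval containing $0$. Assume that $w$ is real-valued or that $iw$ is real-valued, and that $\norm{w(0)}_2\le r$. Then on this interval
\[
\norm{w(t)}_{H^{1/4}}\le C(\kappa,r)\norm{w(0)}_{H^{1/4}}.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:cons}, the number $m=\norm{w(t)}_2=|\int w^2|^{1/2}$ is constant, and $m\le r$. By \eqref{eq:id}, $q=M_\kappa w$ is a classical, possibly complex, solution of KdV. For $\lambda\ge\lambda_0=1+\kappa+64r^2$ put
\[
a=G_\lambda(w_x+2\kappa w),\qquad\text{so that}\qquad
\norm{a}_2^2=\int\frac{\xi^2+4\kappa^2}{\xi^2+4\lambda^2}\,|\wh w|^2\,d\xi\le m^2.
\]
Since $G_\lambda q=a+G_\lambda(w^2)$, the estimate \eqref{eq:G} gives
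\[
\norm{G_\lambda q}_2\le m+\frac{m^2}{2\sqrt\lambda}\le2m\le\frac{\sqrt\lambda}{4}
\]
at all times. By Lemma \ref{lem:inv}, $v=M_\lambda^{-1}q$ is defined, $\norm{v}_2\le4m$, and $\int v^2$ is conserved. By \eqref{eq:ric} and \eqref{eq:G}, the error $e=v-a=G_\lambda(w^2-v^2)$ satisfies
\[
\norm{e}_2\le9m^2\lambda^{-1/2}.
\]
Like $w$, the function $a$ is real or purely imaginary, so $|\int a^2|=\norm{a}_2^2$. Also
\[
\Big|\int v^2-\int a^2\Big|\le2\norm{a}_2\norm{e}_2+\norm{e}_2^2\le\tfrac12\norm{a}_2^2+3\norm{e}_2^2.
\]
Comparing the times $t$ and $0$, we obtain
\[
\norm{a(t)}_2^2\le3\norm{a(0)}_2^2+Cm^4\lambda^{-1}.
\]
Multiply by $\lambda^{-1/2}$ and integrate over $\lambda\ge\lambda_0$. This gives
\[
\int\omega\,|\wh w(t)|^2\,d\xi\le3\int\omega\,|\wh w(0)|^2\,d\xi+Cm^4,\qquad
\omega(\xi)=\int_{\lambda_0}^\infty\frac{\xi^2+4\kappa^2}{\xi^2+4\lambda^2}\,\frac{d\lambda}{\sqrt\lambda}.
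\]
The weight $\omega$ is bounded for $|\xi|\le1$. For $|\xi|\ge1$ the substitution $\lambda=|\xi|y$ shows that $\omega\sim|\xi|^{1/2}$. Thus $1+\omega\sim\jb{\xi}^{1/2}$, with constants depending on $\kappa$ and $r$. Adding $m^2$ to both sides and using $m^4\le r^2m^2$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gwp}]
Fix $\kappa\ge0$ and $r,T>0$. Consider data for \eqref{eq:gardner} with $\norm{w_0}_{H^{1/4}}\le r$ which are real, or else, when $\kappa=0$, purely imaginary.

First let $w_0\in H^\infty$. The local solution $w$ is classical by Proposition \ref{prop:local}(c). In the real case $\bar w$, and in the imaginary case $-\bar w$, is a classical solution with the same data. By uniqueness $w$ stays real or purely imaginary. Proposition \ref{prop:apriori} therefore bounds $\norm{w(t)}_{H^{1/4}}$ by $r'=C(\kappa,r)r$ for as long as $w$ exists. So Proposition \ref{prop:local}(a) can be applied again and again with the fixed step $\delta$ belonging to $r'$, and $w$ is global. Cover $[-T,T]$ by finitely many overlapping intervals of this length and compose the Lipschitz bounds. For two such data, both real or both imaginary, we get
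\[
\norm{w-\wt w}_{X^{1/4}([-T,T])}\le C(\kappa,r,T)\norm{w_0-\wt w_0}_{H^{1/4}}.
\]
By density, $w_0\mapsto w$ extends to a Lipschitz map on all the data under consideration. The limits solve \eqref{eq:gardner}, are real or purely imaginary, and obey the bound of Proposition \ref{prop:apriori}.

For KdV take $\kappa=1+16R^2$. If $\phi$ is real, so is $w_0=M_\kappa^{-1}\phi$. Hence the proof of Theorem \ref{thm:lwp} applies with any $T$. The uniform bound follows from \eqref{eq:w0}, Proposition \ref{prop:apriori} and \eqref{eq:Mlip}.

For mKdV take $\kappa=0$, with $w=u$ for the sign $-$ and $w=iu$ for the sign $+$ in \eqref{eq:mkdv}. We have just proved existence on $[-T,T]$, Lipschitz dependence and the uniform bound. The solution lies in $X^{1/4}([-T,T])\subset\bar F^{1/4}(T)$ by Proposition \ref{prop:Fbar}. Uniqueness and persistence of regularity follow from parts (b) and (c) of Proposition \ref{prop:local} and the density of $H^\infty$.
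\end{proof}

\begin{thebibliography}{99}

\bibitem{Alejo} M. A. Alejo, Well-posedness and stability results for the Gardner equation, NoDEA Nonlinear Differential Equations Appl. 19 (2012), 503--520.

\bibitem{AMV} M. A. Alejo, C. Mu\~noz, L. Vega, The Gardner equation and the $L^2$-stability of the $N$-soliton solution of the Korteweg-de Vries equation, Trans. Amer. Math. Soc. 365 (2013), 195--212.

\bibitem{Bour} J. Bourgain, Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations II, Geom. Funct. Anal. 3 (1993), 209--262.

\bibitem{BK} T. Buckmaster, H. Koch, The Korteweg-de Vries equation at $H^{-1}$ regularity, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 32 (2015), 1071--1098.

\bibitem{CCT} M. Christ, J. Colliander, T. Tao, Asymptotics, frequency modulation, and low regularity ill-posedness for canonical defocusing equations, Amer. J. Math. 125 (2003), 1235--1293.

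\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao, Sharp global well-posedness for KdV and modified KdV on $\R$ and $\mathbb T$, J. Amer. Math. Soc. 16 (2003), 705--749.

\bibitem{CK} S. Cui, C. E. Kenig, Weak continuity of dynamical systems for the KdV and mKdV equations, arXiv:0909.0794.

\bibitem{GTV} J. Ginibre, Y. Tsutsumi, G. Velo, On the Cauchy problem for the Zakharov system, J. Funct. Anal. 151 (1997), 384--436.

\bibitem{Guo} Z. Guo, Global well-posedness of Korteweg-de Vries equation in $H^{-3/4}(\R)$, J. Math. Pures Appl. 91 (2009), 583--597; arXiv:0810.3445.

\bibitem{HKV} B. Harrop-Griffiths, R. Killip, M. Vi\c{s}an, Sharp well-posedness for the cubic NLS and mKdV in $H^s(\R)$, Forum Math. Pi 12 (2024), e6.

\bibitem{KPV91} C. E. Kenig, G. Ponce, L. Vega, Oscillatory integrals and regularity of dispersive equations, Indiana Univ. Math. J. 40 (1991), 33--69.

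\bibitem{KPV93} C. E. Kenig, G. Ponce, L. Vega, Well-posedness and scattering results for the generalized Korteweg-de Vries equation via the contraction principle, Comm. Pure Appl. Math. 46 (1993), 527--620.

\bibitem{KPV96} C. E. Kenig, G. Ponce, L. Vega, A bilinear estimate with applications to the KdV equation, J. Amer. Math. Soc. 9 (1996), 573--603.

\bibitem{KV} R. Killip, M. Vi\c{s}an, KdV is well-posed in $H^{-1}$, Ann. of Math. 190 (2019), 249--305.

\bibitem{KVZ} R. Killip, M. Vi\c{s}an, X. Zhang, Low regularity conservation laws for integrable PDE, Geom. Funct. Anal. 28 (2018), 1062--1090.

\bibitem{Kish} N. Kishimoto, Well-posedness of the Cauchy problem for the Korteweg-de Vries equation at the critical regularity, Differential Integral Equations 22 (2009), 447--464.

\bibitem{KKL} F. Klaus, H. Koch, B. Liu, Well-posedness for the KdV hierarchy, arXiv:2309.12773.

\bibitem{Koch} H. Koch, Nonlinear dispersive equations, in: H. Koch, D. Tataru, M. Vi\c{s}an, Dispersive Equations and Nonlinear Waves, Oberwolfach Seminars 45, Birkh\"auser, 2014.

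\bibitem{KT} H. Koch, D. Tataru, Conserved energies for the cubic nonlinear Schr\"odinger equation in one dimension, Duke Math. J. 167 (2018), 3207--3313.

\bibitem{MGK} R. M. Miura, C. S. Gardner, M. D. Kruskal, Korteweg-de Vries equation and generalizations. II. Existence of conservation laws and constants of motion, J. Math. Phys. 9 (1968), 1204--1209.

\bibitem{NTT} K. Nakanishi, H. Takaoka, Y. Tsutsumi, Counterexamples to bilinear estimates related with the KdV equation and the nonlinear Schr\"odinger equation, Methods Appl. Anal. 8 (2001), 569--578.

\bibitem{Tao} T. Tao, Multilinear weighted convolution of $L^2$ functions, and applications to nonlinear dispersive equations, Amer. J. Math. 123 (2001), 839--908.

\end{thebibliography}

\end{document}
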